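\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\slow}{\mu_{\mathrm{slow}}}

\begin{document}

\title{A short proof of the averaging principle for slow-fast systems of stochastic PDEs with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the averaging principle of Cerrai and Zhu for slow-fast systems of stochastic PDEs whose slow drift may be discontinuous and unbounded. We determine the limiting law of the fast motion at one fixed time, jointly with the past of the slow motion, and we obtain the averaged equation from it by the ordinary chain rule. There is no time discretization and no Poisson equation. The proof also shows that the regularity of the initial condition and the two assumptions on the averaged Lyapunov function in the original theorem can be dropped.
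\end{abstract}

\section{Introduction}

This paper concerns the limit, as $\e\to0$, of the system
\begin{equation}\label{system}
\begin{cases}
du^\e=\left[A_1u^\e+F_1(t,u^\e,v^\e)\right]dt+Q_1\,dW^1_t, & u^\e(0)=u_0,\\[6pt]
dv^\e=\dfrac1\e\left[A_2v^\e+F_2(u^\e,v^\e)\right]dt+\dfrac1{\sqrt\e}\,Q_2\,dW^2_t, & v^\e(0)=v_0,
\end{cases}
\end{equation}
in a separable Hilbert space $H$. The fast equation is Lipschitz and dissipative. The slow drift $F_1$ is only required to be approximable by bounded, weakly continuous mappings, with an error controlled by a Lyapunov function $V$. Solutions need not be unique. In this setting, Cerrai and Zhu \cite[Theorem 3.3]{CZ} showed that the laws of $u^\e$ are tight and that their limit points are martingale solutions of an averaged equation. The drift of that equation is the mean of $F_1(t,x,\cdot)$ under the invariant measure $\mu^x$ of the fast equation with $u^\e$ frozen at $x$.

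The proof in \cite{CZ}, which is the only one we know, follows Khasminskii's method \cite{Kh} in the form developed for SPDEs in \cite{CF,C}. It involves H\"older estimates in the domains of the fractional powers of $A_1$, a second approximation of $F_1$ by Lipschitz functions, and an auxiliary process on a time grid whose mesh is tuned logarithmically to $\e$. It then needs an ergodic estimate on every cell of the grid, and Skorokhod's representation theorem. We replace all of this by two observations.

\begin{enumerate}
\item \emph{It is enough to look at the fast motion at one time.} Fix $t>0$. During $[t-\sqrt\e,t]$ the slow motion barely moves, while the fast motion forgets its starting point. So, in the limit, the law of $v^\e(t)$ given the past of the slow motion is $\mu^{\bar u(t)}$, where $\bar u$ is the limit of $u^\e$. This is a statement of weak convergence. It can be checked on Lipschitz functions, and it then applies both to the continuous approximations of $F_1$ and to the lower semicontinuous function $V$.

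\item \emph{The error can be tested against itself.} Let $R_t$ be the amount by which $u^\e$ fails to solve the averaged equation up to time $t$. Then $R_t$ is a functional of the past of the slow motion and of its noise, while $dR_t/dt$ is the difference between the drift and its average. Hence, by the first observation, $\frac{d}{dt}\E\,\psi(R_t)=\E\,[\psi'(R_t)\,dR_t/dt]$ vanishes in the limit. For $\psi(r)=\sqrt{1+r^2}-1$, this forces the error to vanish.
\end{enumerate}

Several ingredients come from earlier work. The assumptions on $F_1$ are those of \cite{CZ}, and freezing the slow variable on a short interval is Khasminskii's idea. Kurtz \cite{Ku} identifies averaged limits by disintegrating a limiting occupation measure into invariant measures; see \cite{HSS} for SPDEs. Our first observation is a fixed-time counterpart of this, which needs neither compactness estimates for the fast motion nor its generator. The closest fixed-time result we know is due to Xie and Zhang \cite{XZ}. They use Poisson equations to prove convergence, with rates, of the joint one-time law for well-posed finite-dimensional systems with H\"older coefficients. Our second observation adapts the classical fact that a continuous martingale of finite variation is constant, which is used in averaging, for instance, in \cite[Section 5]{KK}. Finally, deducing tightness from the compactness of a convolution operator is a standard device, see \cite{GG}. No result of these papers is used below.

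The paper is organized as follows. Section \ref{s2} lists the hypotheses. In Section \ref{s3} we construct $\mu^x$ and the averaged drift, and we state the theorem. Tightness is proved in Section \ref{s4}, and the limit is identified in Section \ref{s5}. Section \ref{s6}, which is not part of the proof, justifies two conventions in our reading of the statement in \cite{CZ}.

\section{Notations and assumptions}\label{s2}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $H$. If $X$ is a Polish space, $C_b(X)$ and $\Lip_b(X)$ denote the bounded continuous and the bounded Lipschitz real functions on $X$, and $[\varphi]$ is the Lipschitz constant of $\varphi$. Besides Prokhorov's theorem, we use the following facts about probability measures on $X$, see \cite[Chapter 11]{D}. Weak convergence can be tested on $\Lip_b(X)$, and it is metrized by the complete metric
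\begin{equation}\label{BL}
d(\mu,\nu)=\sup\Big\{\Big|\int\varphi\,d\mu-\int\varphi\,d\nu\Big|\ :\ \sup|\varphi|+[\varphi]\le1\Big\}.
\end{equation}
Moreover, by the portmanteau theorem, if $\mu_n\to\mu$ weakly and $\varphi:X\to[0,\infty]$ is lower semicontinuous, then $\int\varphi\,d\mu\le\liminf_n\int\varphi\,d\mu_n$.

\begin{Hypothesis}\label{h1}
For $i=1,2$, the operator $A_i$ generates a semigroup $S_i(t)$, the operator $Q_i$ is bounded, and there is an orthonormal basis $\{e_{i,k}\}_{k\ge1}$ of $H$ such that
\[
A_ie_{i,k}=-\alpha_{i,k}e_{i,k},\qquad Q_ie_{i,k}=\lambda_{i,k}e_{i,k},\qquad 0<\alpha_{i,1}\le\alpha_{i,2}\le\cdots.
\]
Moreover, $\alpha_{1,k}\to\infty$, and $\sum_k\lambda_{i,k}^2\alpha_{i,k}^{2\gamma_i-1}<\infty$ for some $\gamma_i>0$.
\end{Hypothesis}

Given a cylindrical Wiener process $W$, put $W_{A_i}(t)=\int_0^tS_i(t-s)Q_i\,dW_s$. For $0<a<\gamma_i\wedge1/2$,
\[
\int_0^\infty t^{-2a}\,\|S_i(t)Q_i\|_{\mathrm{HS}}^2\,dt=\Gamma(1-2a)\sum_k\lambda_{i,k}^2(2\alpha_{i,k})^{2a-1}<\infty.
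\]
Under this condition $W_{A_i}$ has continuous paths in $H$ \cite[Section 5.3]{DZ}. Its law on $C([0,T];H)$ is a Gaussian measure which does not depend on the choice of $W$. By Fernique's theorem and the It\^o isometry,
\begin{equation}\label{conv}
\E\sup_{t\le T}\|W_{A_1}(t)\|^2<\infty,\qquad
\sup_{t\ge0}\E\|W_{A_2}(t)\|^2\le\sum_k\frac{\lambda_{2,k}^2}{2\alpha_{2,k}}<\infty.
\end{equation}

\begin{Hypothesis}\label{h2}
The mapping $F_1:[0,T]\times D(F_1)\to H$, with $D(F_1)\subseteq H\times H$, is measurable. There are a lower semicontinuous function $V:H\times H\to[1,\infty]$, with $D_V:=\{V<\infty\}\subseteq D(F_1)$, and bounded measurable mappings $F_1^\theta:[0,T]\times H\times H\to H$, $\theta\in(0,1)$, with the following properties.
\begin{enumerate}
\item For all $t$, $\theta$ and $h\in H$, the function $\langle F_1^\theta(t,\cdot,\cdot),h\rangle$ is continuous.
\item For all $t$, $\theta$ and $(x,y)\in D_V$,
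\begin{equation}\label{approx}
\|F_1(t,x,y)\|^2\le V(x,y),\qquad\|F_1(t,x,y)-F_1^\theta(t,x,y)\|\le\theta\,V(x,y).
\end{equation}
\end{enumerate}
\end{Hypothesis}

\begin{Hypothesis}\label{h3}
There are $L_1,L_2\ge0$, with $\omega:=\alpha_{2,1}-L_2>0$, such that
\[
\|F_2(x,y)-F_2(x',y')\|\le L_1\|x-x'\|+L_2\|y-y'\|,\qquad x,x',y,y'\in H.
\]
\end{Hypothesis}

\begin{Hypothesis}\label{h4}
An initial condition $(u_0,v_0)\in H\times H$ is fixed, and for each $\e\in(0,1)$ a martingale solution of \eqref{system} is given. It consists of a stochastic basis $(\Omega^\e,\F^\e,\{\F^\e_t\},\mathbb{P}^\e)$, a cylindrical $\{\F_t^\e\}$-Wiener process $(W^{1,\e},W^{2,\e})$ in $H\times H$, and an adapted process $(u^\e,v^\e)$, continuous in $H\times H$, which solves \eqref{system} in the mild sense. Moreover,
\begin{equation}\label{CV}
C_V:=\sup_{\e\in(0,1)}\int_0^T\E^\e\,V(u^\e(t),v^\e(t))\,dt<\infty.
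\end{equation}
\end{Hypothesis}

By \eqref{CV}, the values of $F_1$ outside $D_V$ play no role. We set them equal to zero, so that \eqref{approx} holds everywhere.

\begin{Remark}
These conditions follow from Hypotheses 1 to 4 of \cite{CZ}. There, solutions are provided for $(u_0,v_0)\in D_V$, and $C_V\le M\,V(u_0,v_0)$. The condition $\alpha_{1,k}\to\infty$ appears in \cite[Remark 2.1]{CZ}, in the equivalent form that $D((-A_1)^\delta)$ is compactly embedded in $H$. Tightness fails without it, see Subsection \ref{ex1}.
\end{Remark}

\section{Preliminaries and statement of the main result}\label{s3}

\subsection{The fast equation with a prescribed slow path}

Given a cylindrical Wiener process $W$, a continuous path $x(\cdot)$ in $H$ and a point $y\in H$, consider the equation
\begin{equation}\label{fast}
v(\tau)=S_2(\tau)y+\int_0^\tau S_2(\tau-\sigma)F_2(x(\sigma),v(\sigma))\,d\sigma+W_{A_2}(\tau).
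\end{equation}
Picard iteration, performed path by path, gives a unique continuous solution $v^{x,y}$, which is a Borel function of $(x,y,W_{A_2})$. In particular, $x$ and $y$ may be random. We identify a point $x\in H$ with the constant path. In that case \eqref{fast} is the frozen equation, and we denote its Markov semigroup by $P^x_\tau\varphi(y)=\E\,\varphi(v^{x,y}(\tau))$.

The next lemma is standard. We prove it for completeness.

\begin{Lemma}\label{lfast}
Assume Hypotheses \ref{h1} and \ref{h3}, and put $\kappa=L_1/\omega$.
\begin{enumerate}
\item[(a)] Two solutions driven by the same noise satisfy
\[
\|v^{x,y}(\tau)-v^{x',y'}(\tau)\|\le e^{-\omega\tau}\|y-y'\|+\kappa\sup_{\sigma\le\tau}\|x(\sigma)-x'(\sigma)\|.
\]
\item[(b)] There is a constant $c$ such that, for all $\tau\ge0$, $y\in H$ and random paths $x$,
\[
\E\|v^{x,y}(\tau)\|\le\|y\|+c\,\Big(1+\sup_{\sigma\le\tau}\E\|x(\sigma)\|\Big).
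\]
\item[(c)] For each $x\in H$, the semigroup $P^x_\tau$ has a unique invariant probability measure $\mu^x$, and $\Law(v^{x,y}(\tau))\to\mu^x$ weakly as $\tau\to\infty$, for every $y\in H$.
\item[(d)] If $\varphi\in C_b(H\times H)$, then $x\mapsto\int_H\varphi(x,y)\,\mu^x(dy)$ is continuous.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $\rho(\tau)=S_2(\tau)\rho(0)+\int_0^\tau S_2(\tau-\sigma)f(\sigma)\,d\sigma$, with $\|f\|\le L_2\|\rho\|+b$. Since $\|S_2(\tau)\|\le e^{-\alpha_{2,1}\tau}$, Gronwall's lemma applied to $e^{\alpha_{2,1}\tau}\|\rho(\tau)\|$ gives
\[
\|\rho(\tau)\|\le e^{-\omega\tau}\|\rho(0)\|+\int_0^\tau e^{-\omega(\tau-\sigma)}b(\sigma)\,d\sigma.
\]
For (a), take $\rho=v^{x,y}-v^{x',y'}$ and $b=L_1\|x-x'\|$. For (b), take $\rho=v^{x,y}-W_{A_2}$ and $b=\|F_2(x,W_{A_2})\|$, and use \eqref{conv}.

If $\varphi\in\Lip_b(H)$, then (a) gives $[P^x_\tau\varphi]\le e^{-\omega\tau}[\varphi]$. Hence, by the Markov property,
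\[
|P^x_{\tau+\sigma}\varphi(0)-P^x_\tau\varphi(0)|\le e^{-\omega\tau}[\varphi]\,\E\|v^{x,0}(\sigma)\|.
\]
By (b), the laws of $v^{x,0}(\tau)$ are therefore Cauchy for the metric \eqref{BL}. Let $\mu^x$ be their limit. By (a), $P_\tau^x\varphi(y)\to\int\varphi\,d\mu^x$ for every $y$. Applying this to $P^x_\sigma\varphi$ shows that $\mu^x$ is invariant, and integrating it against any invariant measure shows uniqueness. This proves (c).

If $\varphi\in\Lip_b(H\times H)$, then by (a) the functions $x\mapsto\E\,\varphi(x,v^{x,0}(\tau))$ are Lipschitz, uniformly in $\tau$. So their limit $\int\varphi(x,y)\,\mu^x(dy)$ is Lipschitz as well. Thus $x\mapsto\delta_x\otimes\mu^x$ is weakly continuous, which is (d).
\end{proof}

\subsection{The averaged coefficients}

By (d), $\mu^x(dy)$ is a Borel kernel. We can then define the measurable mappings
\[
\bar V(x)=\int_HV(x,y)\,\mu^x(dy)\in[1,\infty],\qquad
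\bar F_1^\theta(t,x)=\int_HF_1^\theta(t,x,y)\,\mu^x(dy),
\]
and, for $x\in D(\bar F_1):=\{\bar V<\infty\}$,
\[
\bar F_1(t,x)=\int_HF_1(t,x,y)\,\mu^x(dy).
\]
For such $x$, we have $(x,y)\in D_V$ for $\mu^x$-almost every $y$, and \eqref{approx} yields
\begin{equation}\label{approxbar}
\|\bar F_1(t,x)\|^2\le\bar V(x),\qquad\|\bar F_1(t,x)-\bar F_1^\theta(t,x)\|\le\theta\,\bar V(x).
\end{equation}
Moreover, $\bar F_1^\theta$ is bounded, and $\langle\bar F_1^\theta(t,\cdot),h\rangle$ is continuous for all $t$ and $h$, by (d).

\subsection{The main theorem}

\begin{Theorem}\label{main}
Assume Hypotheses \ref{h1} to \ref{h4}. Then $\{\Law(u^\e)\}_{\e\in(0,1)}$ is tight in $C([0,T];H)$.

Let $\slow$ be the weak limit of $\Law(u^{\e_n})$ along some sequence $\e_n\to0$. Then there are a stochastic basis $(\bar\Omega,\bar\F,\{\bar\F_t\},\bar{\mathbb{P}})$, a cylindrical $\{\bar\F_t\}$-Wiener process $\bar W$ and an adapted process $\bar u\in L^2(\bar\Omega;C([0,T];H))$, with law $\slow$, such that
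\begin{equation}\label{Vbar}
\int_0^T\bar\E\,\bar V(\bar u(t))\,dt\le C_V
\end{equation}
and, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{avg}
\bar u(t)=S_1(t)u_0+\int_0^tS_1(t-s)\bar F_1(s,\bar u(s))\,ds+\int_0^tS_1(t-s)Q_1\,d\bar W_s.
\end{equation}
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item This contains \cite[Theorem 3.3]{CZ}. That theorem also assumes that $V$ is convex, that $u_0\in D((-A_1)^\beta)$ for some $\beta>0$, that $\bar V$ is finite on the first projection of $D_V$ (Hypothesis 5 there), and that $\sup_\e\int_0^T\E^\e\bar V(u^\e(t))\,dt<\infty$. We need none of these conditions.
\item By \eqref{Vbar}, almost surely $\bar u(t)\in D(\bar F_1)$ for almost every $t$. This, together with continuity in $H$, is how we read the notation $C([0,T];D(\bar F_1))$ of \cite{CZ}. Membership for every $t$ can fail under the hypotheses of \cite{CZ}, see Subsection \ref{ex2}.
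\end{enumerate}
\end{Remark}

\section{Tightness}\label{s4}

\begin{Lemma}\label{ltight}
Under Hypotheses \ref{h1} to \ref{h4}, the family $\{\Law(u^\e)\}_{\e\in(0,1)}$ is tight in $C([0,T];H)$, and
\begin{equation}\label{moment}
\sup_{\e\in(0,1)}\E^\e\sup_{t\le T}\|u^\e(t)\|^2<\infty.
\end{equation}
\end{Lemma}

\begin{proof}
The operator
\[
K:L^2(0,T;H)\to C([0,T];H),\qquad Kf(t)=\int_0^tS_1(t-s)f(s)\,ds,
\]
is compact. Indeed, let $\Pi_N$ be the projection onto the span of $e_{1,1},\dots,e_{1,N}$. Then $\Pi_NK$ is bounded with values in $W^{1,2}(0,T;\Pi_NH)$, so it is compact by the Arzel\`a--Ascoli theorem. Moreover, the Cauchy--Schwarz inequality gives $\|K-\Pi_NK\|\le(2\alpha_{1,N+1})^{-1/2}\to0$.

With $f^\e(t)=F_1(t,u^\e(t),v^\e(t))$, the slow equation reads
\begin{equation}\label{slow}
u^\e=S_1(\cdot)u_0+Kf^\e+W^\e_{A_1},
\end{equation}
where $W^\e_{A_1}$ is the stochastic convolution built from $W^{1,\e}$. By \eqref{approx} and \eqref{CV}, we have $\E^\e\|f^\e\|^2_{L^2(0,T;H)}\le C_V$. So, with probability at least $1-C_V/r^2$, the path $Kf^\e$ lies in the image under $K$ of the ball of radius $r$, which is relatively compact. The other two terms in \eqref{slow} have laws independent of $\e$. Hence the sum is tight, and \eqref{moment} follows from \eqref{slow} and \eqref{conv}.
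\end{proof}

\section{The averaging limit}\label{s5}

Let $\e_n\to0$ be as in Theorem \ref{main}. We write $u_n$, $v_n$, $\E_n$ for $u^{\e_n}$, $v^{\e_n}$, $\E^{\e_n}$. To keep track of the slow noise, let $\beta_{n,k}$ be the coordinates of $W^{1,\e_n}$ in the basis $\{e_{1,k}\}$, and set
\[
w_n=\sum_k2^{-k}\beta_{n,k}\,e_{1,k},\qquad Z_n=(u_n,w_n).
\]
Here $w_n$ is an $H$-valued Wiener process whose law does not depend on $n$. Thus $\{Z_n\}$ is tight in $\mathcal{X}:=C([0,T];H\times H)$. After passing to a subsequence, $Z_n$ converges in law to some $\bar Z=(\bar u,\bar w)$, which we realize as the canonical process on $\bar\Omega=\mathcal{X}$. Then $\Law(\bar u)=\slow$, and $\bar\E\sup_t\|\bar u(t)\|^2<\infty$ by \eqref{moment} and the portmanteau theorem.

We denote the elements of $\mathcal{X}$ by $z=(x,w)$, and the path stopped at $t$ by $z^t=z(\cdot\wedge t)$. Let $\{\bar\F_t\}$ be the usual augmentation of the filtration $\sigma(\bar Z^t)$. For $s<t$, the increment $w_n(t)-w_n(s)$ is independent of $Z_n^s$, and independence is preserved by convergence in law. Therefore the processes $\bar\beta_k=2^k\langle\bar w,e_{1,k}\rangle$ are independent standard Brownian motions, and $\bar W=\sum_k\bar\beta_ke_{1,k}$ is a cylindrical $\{\bar\F_t\}$-Wiener process. It remains to prove \eqref{Vbar} and \eqref{avg}.

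\subsection{The fast motion at a fixed time}

\begin{Lemma}\label{lkey}
For every $t\in(0,T]$ and $\Phi\in C_b(\mathcal{X}\times H)$,
\begin{equation}\label{key}
\lim_{n\to\infty}\E_n\,\Phi(Z_n^t,v_n(t))=\bar\E\int_H\Phi(\bar Z^t,y)\,\mu^{\bar u(t)}(dy).
\end{equation}
\end{Lemma}

\begin{proof}
Since \eqref{key} asserts the weak convergence of probability measures, we may assume that $\Phi\in\Lip_b(\mathcal{X}\times H)$.

For any $s$, the process $\tau\mapsto v_n(s+\e_n\tau)$ solves \eqref{fast} with slow path $u_n(s+\e_n\,\cdot)$, initial condition $v_n(s)$ and noise
\[
W_\tau=\e_n^{-1/2}\big(W^{2,\e_n}_{s+\e_n\tau}-W^{2,\e_n}_s\big),
\]
which is a cylindrical Wiener process independent of $\F^{\e_n}_s$. Taking $s=0$, we deduce from Lemma \ref{lfast}(b) and \eqref{moment} that
\begin{equation}\label{vbound}
\sup_n\,\sup_{r\le T}\,\E_n\|v_n(r)\|<\infty.
\end{equation}

Now take $s=s_n:=t-\sqrt{\e_n}$, which is positive for large $n$, and put $\tau_n=1/\sqrt{\e_n}$, so that $t=s_n+\e_n\tau_n$. Let $Y_n=v^{u_n(s_n),0}(\tau_n)$ be the solution of the frozen equation driven by this same noise. By Lemma \ref{lfast}(a),
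\[
\|v_n(t)-Y_n\|\le e^{-\omega\tau_n}\|v_n(s_n)\|+\kappa\,\|Z_n^t-Z_n^{s_n}\|_{\mathcal{X}}.
\]
Both terms on the right tend to zero in probability: the first by \eqref{vbound}, and the second because compact subsets of $\mathcal{X}$ are equicontinuous and $\{Z_n\}$ is tight. Hence $Z_n^{s_n}$ converges in law to $\bar Z^t$, and it suffices to prove \eqref{key} with $(Z_n^{s_n},Y_n)$ in place of $(Z_n^t,v_n(t))$.

As $Z_n^{s_n}$ is independent of the noise driving $Y_n$, we have
\[
\E_n\,\Phi(Z_n^{s_n},Y_n)=\E_n\,G_n(Z_n^{s_n}),\qquad\text{where}\quad G_n(z)=\E\,\Phi\big(z,v^{x(T),0}(\tau_n)\big).
\]
The functions $G_n$ are uniformly bounded. By Lemma \ref{lfast}(a) they are uniformly Lipschitz, and by Lemma \ref{lfast}(c) they converge pointwise to
\[
G(z)=\int_H\Phi(z,y)\,\mu^{x(T)}(dy).
\]
So $G\in\Lip_b(\mathcal{X})$ and the convergence is uniform on compact sets. Since $\{Z_n^{s_n}\}$ is tight, we obtain $\E_nG_n(Z_n^{s_n})\to\bar\E\,G(\bar Z^t)$, which is the right-hand side of \eqref{key}.
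\end{proof}

\subsection{Conclusion}

The function $(z,y)\mapsto V(x(t),y)$ is nonnegative and lower semicontinuous. Thus Lemma \ref{lkey} and the portmanteau theorem give
\[
\bar\E\,\bar V(\bar u(t))\le\liminf_{n\to\infty}\E_nV(u_n(t),v_n(t)),\qquad t\in(0,T],
\]
and \eqref{Vbar} follows from Fatou's lemma. In particular, by \eqref{approxbar}, $\bar F_1(\cdot,\bar u(\cdot))\in L^2(0,T;H)$ almost surely.

We check \eqref{avg} one coordinate at a time. Fix $k$, put $h=e_{1,k}$, and define, for $z=(x,w)\in\mathcal{X}$,
\[
D_t(z)=\langle x(t)-u_0,h\rangle+\alpha_{1,k}\int_0^t\langle x(s),h\rangle\,ds-2^k\lambda_{1,k}\langle w(t),h\rangle.
\]
By the variation of constants formula in dimension one, the $k$-th coordinate of \eqref{slow} says that
\begin{equation}\label{coord}
D_t(Z_n)=\int_0^t\langle F_1(s,u_n(s),v_n(s)),h\rangle\,ds,\qquad t\in[0,T].
\end{equation}
In the same way, the $k$-th coordinate of \eqref{avg} is equivalent to the vanishing of the continuous process
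\[
R_t:=D_t(\bar Z)-\int_0^t\langle\bar F_1(s,\bar u(s)),h\rangle\,ds.
\]

Fix $\theta\in(0,1)$ and consider the approximate error
\[
R_t^\theta(z)=D_t(z)-\int_0^t\langle\bar F_1^\theta(s,x(s)),h\rangle\,ds.
\]
It depends only on $z^t$, and it is continuous on $\mathcal{X}$ by dominated convergence. Let $\psi(r)=\sqrt{1+r^2}-1$, so that $|\psi'|\le1$, $\psi(0)=0$ and $\psi(r)>0$ for $r\ne0$. By \eqref{coord} and the chain rule for absolutely continuous functions,
\[
\psi(R_t^\theta(Z_n))=\int_0^t\psi'(R_s^\theta(Z_n))\,\big\langle F_1(s,u_n(s),v_n(s))-\bar F_1^\theta(s,u_n(s)),h\big\rangle\,ds.
\]
We take expectations and replace $F_1$ by $F_1^\theta$. By \eqref{approx} and \eqref{CV}, this costs at most $\theta C_V$, so that
\begin{equation}\label{chain}
\E_n\,\psi(R_t^\theta(Z_n))\le\theta\,C_V+\int_0^t\E_n\,\Phi_s(Z_n^s,v_n(s))\,ds,
\end{equation}
where
\[
\Phi_s(z,y)=\psi'(R_s^\theta(z))\,\big\langle F_1^\theta(s,x(s),y)-\bar F_1^\theta(s,x(s)),h\big\rangle.
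\]
Each $\Phi_s$ is continuous, the family $\{\Phi_s\}$ is uniformly bounded, and
\[
\int_H\Phi_s(z,y)\,\mu^{x(s)}(dy)=0,\qquad z\in\mathcal{X},
\]
by the definition of $\bar F_1^\theta$. By Lemma \ref{lkey}, the integrand in \eqref{chain} therefore tends to zero for every $s>0$. By dominated convergence, so does the integral. The portmanteau theorem now gives
\[
\bar\E\,\psi(R_t^\theta(\bar Z))\le\theta\,C_V.
\]
On the other hand, $\bar\E\,|R_t-R_t^\theta(\bar Z)|\le\theta\,C_V$, by \eqref{approxbar} and \eqref{Vbar}. Since $|\psi'|\le1$, we conclude that $\bar\E\,\psi(R_t)\le2\theta\,C_V$. Letting $\theta\to0$, we get $R_t=0$ almost surely. By continuity in $t$, this holds for all $t$ and $k$ outside a single null set. This proves \eqref{avg}, and with it Theorem \ref{main}. \qed

\section{Two examples}\label{s6}

In both examples $H$ is infinite-dimensional, $A_2=A_1$, $Q_1=Q_2=0$ and $F_2=0$, so that $\mu^x=\delta_0$.

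\subsection{About the condition $\alpha_{1,k}\to\infty$}\label{ex1}

Take $A_1=-I$, $V=1$ and
\[
F_1(t,x,y)=F_1^\theta(t,x,y)=\frac{x}{\|x\|^{1/2}\vee\|x\|},
\]
with the value $0$ at $x=0$. For every initial condition there is a solution whose slow component moves along a ray, and all the other hypotheses hold. For $u_0=v_0=0$, the function $(1-e^{-t/2})^2e_{1,k}$ solves the slow equation for every $k$. Choosing $k=\lfloor1/\e\rfloor$ gives a family of solutions which is not tight.

\subsection{About the domain of $\bar F_1$}\label{ex2}

Take $T=1$ and $\alpha_{1,k}=k$. Write $x_k=\langle x,e_{1,k}\rangle$ and $\chi(r)=(r\wedge1)\vee(-1)$, and put
\[
F_1^\theta(t,x,y)=-\chi\Big(\frac{x_1}{1-t}\Big)\,e_{1,1}+\chi\big(\mathrm{sgn}(x_2)\,|x_2|^{1/2}\big)\,e_{1,2},
\]
where the first term is $0$ at $t=1$. Let $F_1$ be the restriction of this mapping to $D(F_1)=\{(x,y):(x_1,x_2)\ne(0,0)\}$. Let $V(x,y)=2x_1^{-1/2}$ if $0<x_1\le1$, and $V=\infty$ otherwise.

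For $(u_0,v_0)\in D_V$, the first coordinate of the slow motion is $\langle u_0,e_{1,1}\rangle e^{-t}(1-t)$. Hence $C_V\le2\sqrt e\,V(u_0,v_0)$. The second coordinate never vanishes if it starts away from $0$. If it starts at $0$, we choose the solution that stays there until time $1-\e$ and is positive afterwards. Then $(u^\e(t),v^\e(t))\in D(F_1)$ for every $t\in[0,1]$. Since $\bar V(x)=V(x,y)$ for every $y$, all the hypotheses of \cite[Theorem 3.3]{CZ} hold. However, for $u_0=e_{1,1}$ the limit is $\bar u(t)=e^{-t}(1-t)e_{1,1}$, and $\bar u(1)=0$ does not belong to the first projection of $D(F_1)$.

\end{document}
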